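\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Deck}{Deck}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\cO{\mathcal{O}}
\def\NINF{\textsc{ninf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\title[Geometric realizability by a dimension count]
{Realizing epimorphisms to curve orbifold groups by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F35, 32J27; Secondary 14C21, 20H10}

\begin{document}

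\begin{abstract}
Let $U$ be a Zariski open subset of a compact K\"ahler manifold.
Cogolludo-Agust\'in and Elduque proved that every epimorphism with finitely
generated kernel from $\pi_1(U)$ to a curve orbifold group of negative Euler
characteristic is induced by a unique admissible map to a curve. We give a short
proof of their theorem, in full generality, which uses neither characteristic
varieties nor the isotropic subspace theorem. On a large finite cover of $U$, a
dimension count provides three independent logarithmic $1$-forms with no periods
along the kernel. These forms are pointwise proportional, and a symmetric function
of their ratios defines the map. Uniqueness follows from the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are connected, Zariski open sets are non-empty, and a
\emph{curve} is a smooth connected quasi-projective curve over $\CC$. We fix a
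compact K\"ahler manifold $X$ and a Zariski open subset $U\subseteq X$, possibly
equal to $X$. We are concerned with the following class of maps from $U$ to curves,
taken from~\cite{Arapura}.

\begin{dfn}[Admissible map]\label{dfn:admissible}
A holomorphic surjection $F:U\to C$ onto a curve is \emph{admissible} if it extends
to a holomorphic map with connected fibers $\widehat F:\widehat X\to\overline C$.
Here $\overline C$ is the smooth completion of $C$, and $\widehat X$ is some compact
K\"ahler manifold in which $U$ is the complement of a simple normal crossings
divisor.
\end{dfn}

The multiple fibers of such a map define an orbifold structure on $C$, and $F$
induces an epimorphism $F_*:\pi_1(U)\to\pi_1^{\orb}(C)$ whose kernel is finitely
generated (Lemma~\ref{lem:exact}). The target is a group of the following kind.

\begin{dfn}[Curve orbifold group]
Given integers $g,r,n\geq0$ and a tuple $\bar m=(m_1,\dots,m_n)$ of integers
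$\geq2$, set
\begin{align*}
\GG_{g,(r,\bar m)}&=\Big\langle a_i,b_i,x_j,y_l\ \Big|\
\prod_{i=1}^g[a_i,b_i]=\prod_{j=1}^nx_j\prod_{l=1}^ry_l,\ \
x_1^{m_1}=\dots=x_n^{m_n}=1\Big\rangle,\\
\chi_{g,(r,\bar m)}&=2-2g-r-\sum_{j=1}^n\Big(1-\frac1{m_j}\Big).
\end{align*}
These are the \emph{curve orbifold group} and the \emph{orbifold Euler
characteristic} of type $(g,r,\bar m)$.
\end{dfn}

\begin{problem}[Orbifold Geometric Realizability Problem, \cite{CE}]\label{pbm}
Suppose that $\psi:\pi_1(U)\to\GG_{g,(r,\bar m)}$ is onto and has finitely generated
kernel. Is there an admissible map $F:U\to C$ which \emph{realizes} $\psi$, in the
sense that $\psi=\theta\circ F_*$ for an isomorphism $\theta$? Equivalently, is there
one with $\ker F_*=\ker\psi$?
\end{problem}

Catanese \cite{Cat03} solved the problem for compact $U$ and surface groups of genus
at least $2$, and for non-compact $U$ and non-abelian free groups. For compact $U$,
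the orbifold version can be found in his survey \cite{Cat15}. Cogolludo-Agust\'in and
Elduque treated isomorphisms onto infinite free products of cyclic groups
in~\cite{CE22}, and later obtained the general result below. Its detailed form is
Theorem~\ref{thm:main}.

\begin{thm}[Cogolludo-Agust\'in--Elduque \cite{CE}]\label{thm:intro}
If $\chi_{g,(r,\bar m)}<0$, then every $\psi$ as in Problem~\ref{pbm} is realized by
an admissible map $F:U\to C$. The tuple $\bar m$ lists the multiplicities of the
multiple fibers of $F$, and any two realizations differ by an algebraic isomorphism
of their targets.
\end{thm}

The proof in \cite{CE} draws both existence and uniqueness from Arapura's description
of the positive-dimensional components of characteristic varieties
\cite[Prop.~V.1.7]{Arapura}. It settles the torsion-free case first, and applies it
to a finite cover $\widetilde U$ of $U$. It then shows that the deck group acts on
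the resulting curve, and analyzes the quotient. For uniqueness, it lifts admissible
maps to branched covers of their targets. Catanese's arguments rely instead on his
isotropic subspace theorem \cite{Cat91} and on its logarithmic versions
\cite{Bauer,Arapura}. For quasi-projective $U$, Liu's recent Lefschetz alternative
\cite{Liu} is a further source of maps to orbifold curves.

The aim of this note is to prove Theorem~\ref{thm:intro} without any such fibration
theorem. Those theorems assume nothing about a kernel, and we can dispense with them
because we use finite generation at the very first step. If $K=\ker\psi$ has $k$
generators, then having no periods along $K$ imposes at most $k$ linear conditions on
the logarithmic $1$-forms of $\widetilde U$, however large the cover is. Since
$\chi_{g,(r,\bar m)}<0$, the space of all logarithmic $1$-forms can be made as large
as we like. As soon as three independent forms survive, linear algebra makes them
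pointwise proportional. A symmetric function of their ratios is then a meromorphic
function on $X$, and $F$ is its Stein factorization.

Thus the only object that has to descend from $\widetilde U$ is a function, and one
argument covers compact and non-compact $U$ and $C$, with or without multiple fibers.
From Hodge theory we need only Deligne's degeneration theorem with constant
coefficients, which also underlies \cite{Arapura,Bauer}.

\begin{rem}[Origin of the ideas]
Taking the ratio of two closed $1$-forms with zero wedge product is the classical
device of Castelnuovo and de Franchis. Detecting such forms through cup products is
the idea of \cite{Cat91}. Comparing kernels by means of property \NINF\ is due to
Catanese \cite{Cat03}. This comparison is also used in \cite{CE}, as is the passage to
a torsion-free subgroup of finite index. Our dimension count is in the spirit of
$L^2$-Betti numbers, which measure the growth of homology in finite covers
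\cite{Luck} and which Gromov \cite{Gromov} used to produce pencils. We do not know of
an earlier use of this count for Problem~\ref{pbm}.
\end{rem}

The note has two further sections. Section~\ref{s:prelim} contains known material: it
states the classical theorems that we use and proves the auxiliary lemmas, so that no
result of \cite{CE} is assumed. Section~\ref{s:main} contains the proof of
Theorem~\ref{thm:intro}.

\section{Preliminaries}\label{s:prelim}

\subsection{Zariski open sets in compact K\"ahler manifolds}

We recall three standard constructions. Resolution of singularities is always taken in
its canonical form \cite{Wlodarczyk}, so that automorphisms lift.

\begin{rem}[Finite covers]\label{rem:cover}
Let $p:\widetilde U\to U$ be a finite regular cover. By the Grauert--Remmert theorem
\cite{GR}, it extends uniquely to a finite map $Z\to X$ with $Z$ normal. Hence
$\Deck(p)$ acts on $Z$, with quotient $X$. Resolving $Z$ and its boundary gives a
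compact manifold $Y$ on which $\Deck(p)$ acts, and in which $\widetilde U$ is the
complement of a simple normal crossings divisor $D$. The manifold $Y$ is K\"ahler,
because it arises from $X$ by a finite map and blow-ups
\cite[Prop.~1.3.1]{Varouchas}. Since $Y$ and $Z$ have the same meromorphic functions,
every $\Deck(p)$-invariant meromorphic function on $Y$ comes from $X$.
\end{rem}

\begin{rem}[Stein factorization]\label{rem:Stein}
Let $f$ be a non-constant meromorphic function on $X$ with no indeterminacy point in
$U$. Blowing up over $X\setminus U$, we obtain a compact K\"ahler manifold
$\widehat X$, with $\widehat X\setminus U$ a simple normal crossings divisor, on which
$f$ is a holomorphic map to $\PP^1$. Let
$\widehat X\xrightarrow{\widehat F}\overline C\xrightarrow{\rho}\PP^1$ be its Stein
factorization. Only finitely many fibers of $\widehat F$ lie in
$\widehat X\setminus U$, so $C=\widehat F(U)$ is a curve. The restriction $F:U\to C$
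is admissible, and $f=\rho\circ F$ on $U$.
\end{rem}

\begin{rem}[Generic fibers]\label{rem:generic}
Let $F:U\to C$ be admissible. Remove from $C$ the finitely many critical values of
$\widehat F$ and of its restrictions to the components of $\widehat X\setminus U$ and
to their intersections. Call the result $C^\circ$. By Ehresmann's theorem for normal
crossings pairs, $F$ is a submersion and a locally trivial fibration over $C^\circ$.
Its fibers $\Phi$ over $C^\circ$ are called \emph{generic}. Each is the complement of
a normal crossings divisor in a compact connected manifold $\overline\Phi$. In
particular, $\Phi$ is connected and $\pi_1(\Phi)$ is finitely generated.
\end{rem}

\subsection{Logarithmic forms}

\begin{thm}[Deligne]\label{thm:Deligne}
Let $D$ be a (possibly empty) simple normal crossings divisor in a compact K\"ahler
manifold $Y$.
\begin{enumerate}
\item\label{item:inj} Every form in $H^0(Y,\Omega_Y^i(\log D))$ is closed, and this
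space injects into $H^i(Y\setminus D,\CC)$.
\item\label{item:half} $h^0(Y,\Omega^1_Y(\log D))\geq\frac12\,b_1(Y\setminus D)$.
\end{enumerate}
\end{thm}

\begin{proof}
The spectral sequence
$H^j(Y,\Omega_Y^i(\log D))\Rightarrow H^{i+j}(Y\setminus D,\CC)$ degenerates at $E_1$;
see \cite[Cor.~3.2.13]{Deligne}, and \cite[Thm.~0.4]{LRW} for the K\"ahler case. This
gives \eqref{item:inj}, and also
$b_1(Y\setminus D)=h^0(\Omega_Y^1(\log D))+h^1(\cO_Y)$. By Hodge symmetry,
$h^1(\cO_Y)=h^0(\Omega^1_Y)\leq h^0(\Omega_Y^1(\log D))$, which gives
\eqref{item:half}.
\end{proof}

The next lemma is the local step in the argument of Castelnuovo and de Franchis.

\begin{lemma}\label{lem:basepoint}
On a complex manifold, let $f$ be a non-constant meromorphic function and let
$\alpha\neq0$ be a closed holomorphic $1$-form. If $df\wedge\alpha=0$, then $f$ has no
indeterminacy points.
\end{lemma}

\begin{proof}
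Suppose that $f=a/b$ near a point $x$, with $a,b\in\cO_x$ coprime and $a(x)=b(x)=0$.
Write $\alpha=du$ near $x$, with $u(x)=0$. Let $t\in\CC$ be a regular value of $f$ on
$\{b\neq0\}$, and let $q_t\in\cO_x$ be an irreducible factor of $a-tb$. As $q_t$ does
not divide $b$, a dense open part of $\{q_t=0\}$ lies in the smooth level set
$\{f=t\}$, on which $du$ restricts to zero. So $u$ is constant on the irreducible germ
$\{q_t=0\}$, and therefore $q_t$ divides $u$. By Sard's theorem there are infinitely
many such $t$, and the $q_t$ are pairwise coprime because $a$ and $b$ are coprime.
This is impossible, since $u\neq0$ and $\cO_x$ is factorial.
\end{proof}

\subsection{Orbifolds and curve orbifold groups}

An \emph{orbifold structure} on a curve $C$ assigns an integer $m_P\geq1$ to each
$P\in C$, in such a way that $M=\{P\mid m_P\geq2\}$ is finite. The group
$\pi_1^{\orb}(C)$ is obtained from $\pi_1(C\setminus M)$ by imposing the relations
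$\mu_P^{m_P}=1$, where $\mu_P$ is a meridian around $P$. If $C$ has genus $g$ and $r$
punctures, and $\bar m=(m_P)_{P\in M}$, we say that the orbifold has \emph{type}
$(g,r,\bar m)$. In that case $\pi_1^{\orb}(C)\cong\GG_{g,(r,\bar m)}$, and we write
$\chi^{\orb}(C)=\chi_{g,(r,\bar m)}$.

\begin{thm}[Uniformization; {\cite[\S IV.9]{FK}, \cite[\S2]{Scott}}]\label{thm:unif}
If $\chi^{\orb}(C)\geq0$, then $\pi_1^{\orb}(C)$ is virtually abelian. If
$\chi^{\orb}(C)<0$, then $\pi_1^{\orb}(C)$ acts faithfully on the unit disc $\Delta$
as a Fuchsian group of finite coarea, with a holomorphic quotient map
$\pi:\Delta\to C$. The stabilizer of a point over $P$ has order $m_P$. Over
$C\setminus M$, the map $\pi$ is the regular cover defined by
$\pi_1(C\setminus M)\to\pi_1^{\orb}(C)$.
\end{thm}

\begin{lemma}\label{lem:groups}
Let $G=\GG_{g,(r,\bar m)}$ with $\chi=\chi_{g,(r,\bar m)}<0$.
\begin{enumerate}
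\item\label{item:b2} If $N\leq G$ is torsion-free of finite index, then $b_2(N)=1$ if
$r=0$, and $b_2(N)=0$ otherwise.
\item\label{item:b1} There are torsion-free normal subgroups $N\trianglelefteq G$ of
finite index with $b_1(N)$ arbitrarily large. In particular, $G$ is not virtually
abelian.
\item\label{item:type} If $G\cong\GG_{g',(r',\bar m')}$ with
$\chi_{g',(r',\bar m')}<0$, then $r'=0$ exactly when $r=0$. Moreover, $2g'+r'=2g+r$,
and $\bar m'=\bar m$ up to order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ act on $\Delta$ as in Theorem~\ref{thm:unif}. If $N$ is torsion-free of index
$d$, then $\Delta/N$ is an aspherical orientable surface of Euler characteristic
$d\chi$, which is compact exactly when $r=0$. This proves \eqref{item:b2} and shows
that $b_1(N)\geq d|\chi|$. The infinite group $G$ is finitely generated and linear, so
it is virtually torsion-free (Selberg) and residually finite (Malcev). Hence $N$ can
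be taken normal with $d$ arbitrarily large, which proves \eqref{item:b1}.

By \eqref{item:b2}, the abstract group $G$ determines whether $r=0$. It then
determines $2g+r$, since $b_1(G)$ equals $2g$ if $r=0$ and $2g+r-1$ otherwise.
Finally, a non-trivial finite subgroup of $G$ fixes exactly one point of $\Delta$. So
the conjugacy classes of non-trivial maximal finite subgroups correspond bijectively
to the points of $M$, and their orders are the entries of $\bar m$.
\end{proof}

\subsection{Property \NINF}

The following classical fact is called property \NINF\ in \cite{Cat03}, where it is
also proved by means of limit sets.

\begin{lemma}\label{lem:NINF}
If $\chi_{g,(r,\bar m)}<0$, then every finitely generated normal subgroup of infinite
index in $G=\GG_{g,(r,\bar m)}$ is trivial.
\end{lemma}

\begin{proof}
We use two textbook facts. A finitely generated Fuchsian group has finite coarea if
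and only if its limit set is $\partial\Delta$ \cite[\S\S4.5--4.6]{Katok}. In that
case, $\partial\Delta$ has no proper non-empty closed invariant subset
\cite[Thm.~5.3.7]{Beardon}.

Let $H\trianglelefteq G$ be finitely generated and non-trivial. If $H$ were finite,
all of $G$ would fix its unique fixed point in $\Delta$, which is absurd. So the limit
set of $H$ is non-empty. It is closed and $G$-invariant, hence equal to
$\partial\Delta$. Therefore $H$ has finite coarea, and $[G:H]$ is finite, being the
ratio of the coareas.
\end{proof}

\subsection{The exact sequence of an admissible map}

The target of an admissible map $F:U\to C$ will always carry the following orbifold
structure, called \emph{maximal} in \cite{CE}: $m_P$ is the greatest common divisor of
the multiplicities of the components of the divisor $F^*(P)$ on $U$. Put
$U^\circ=F^{-1}(C^\circ)$. The next lemma is well known
(cf.~\cite[Lemma~3]{CKO}).

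\begin{lemma}\label{lem:exact}
The composition $\pi_1(U^\circ)\to\pi_1(C^\circ)\to\pi_1^{\orb}(C)$ descends to a
homomorphism $F_*$ on $\pi_1(U)$. For every generic fiber $\Phi$, the sequence
$$
\pi_1(\Phi)\to\pi_1(U)\xrightarrow{F_*}\pi_1^{\orb}(C)\to1
$$
is exact. In particular, $\ker F_*$ is finitely generated.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:generic}, the sequence
$\pi_1(\Phi)\to\pi_1(U^\circ)\to\pi_1(C^\circ)\to1$ is exact. The group $\pi_1(U)$ is
the quotient of $\pi_1(U^\circ)$ by the meridians around the components of the
divisors $F^*(P)$, for $P\in C\setminus C^\circ$. A meridian around a component of
multiplicity $e$ maps to a conjugate of $\mu_P^e$. So the image of $\pi_1(\Phi)$ is
normal in $\pi_1(U)$, and the quotient is $\pi_1(C^\circ)$ modulo all the relations
$\mu_P^e=1$. For each $P$, these relations amount to $\mu_P^{m_P}=1$.
\end{proof}

\section{Main Theorem}\label{s:main}

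In this section $G=\GG_{g,(r,\bar m)}$ with $\chi_{g,(r,\bar m)}<0$, and
$\psi:\pi_1(U)\to G$ is an epimorphism whose kernel $K$ is generated by $k$ elements.
All the subgroups of $\pi_1(U)$ that occur are normal, so we omit base points.

Using Lemma~\ref{lem:groups}\eqref{item:b1}, choose a torsion-free normal subgroup
$N\trianglelefteq G$ of finite index with
$$
b_1(N)\geq 2k+6.
$$
Let $p:\widetilde U\to U$ be the finite regular cover with
$\pi_1(\widetilde U)=\psi^{-1}(N)\supseteq K$. Write $\widetilde U=Y\setminus D$ as in
Remark~\ref{rem:cover}, and set
$$
W=\Big\{\omega\in H^0(Y,\Omega^1_Y(\log D))\ \Big|\
\int_\gamma\omega=0\ \text{ for all }\gamma\in K\Big\}.
$$
Since $K$ is normal in $\pi_1(U)$, the space $W$ is stable under $\Deck(p)$. The class
of $\omega\in W$ in $H^1(\widetilde U,\CC)=\Hom(\pi_1(\widetilde U),\CC)$ is its period
homomorphism. It vanishes on $K$, so
\begin{equation}\label{eq:periods}
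[\omega]=\lambda_\omega\circ\psi\qquad\text{for some }
\lambda_\omega\in\Hom(N,\CC)=H^1(N,\CC).
\end{equation}

The following lemma is the key step.

\begin{lemma}\label{lem:count}
We have $\dim W\geq3$, and $\alpha\wedge\beta=0$ for all $\alpha,\beta\in W$.
\end{lemma}

\begin{proof}
The space $W$ is cut out by $k$ linear equations, and $\pi_1(\widetilde U)$ surjects
onto $N$. By Theorem~\ref{thm:Deligne}\eqref{item:half},
$$
\dim W\ \geq\ \tfrac12\,b_1(\widetilde U)-k\ \geq\ \tfrac12\,b_1(N)-k\ \geq\ 3.
$$

Let $E\subseteq H^0(Y,\Omega^2_Y(\log D))$ be spanned by the wedge products of elements
of $W$. By \eqref{eq:periods}, the classes of these products lie in the image of
$\psi^*:H^2(N,\CC)\to H^2(\widetilde U,\CC)$. Hence $\dim E\leq b_2(N)\leq1$, by
Theorem~\ref{thm:Deligne}\eqref{item:inj} and Lemma~\ref{lem:groups}\eqref{item:b2}.

Given $\alpha,\beta\in W$, the linear map
$$
W\to E\oplus E,\qquad \omega\mapsto(\alpha\wedge\omega,\ \beta\wedge\omega)
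$$
therefore has some $\omega\neq0$ in its kernel. At a point where
$\alpha\wedge\beta\neq0$, the covector $\omega$ is a multiple of each of two
independent covectors, so it is zero. As $\omega$ cannot vanish on a non-empty open
set, $\alpha\wedge\beta=0$.
\end{proof}

We can now construct the map directly on $U$.

\begin{prop}\label{prop:exist}
There is an admissible map $F:U\to C$ such that $\psi(\ker F_*)$ has infinite index
in $G$.
\end{prop}

\begin{proof}
Choose linearly independent $\alpha,\beta\in W$. By Lemma~\ref{lem:count},
$\beta=h\alpha$ for a non-constant meromorphic function $h$ on $Y$. Both forms are
closed, so $dh\wedge\alpha=0$. For $\sigma\in\Deck(p)$ we get
$d(\sigma^*h)\wedge\sigma^*\alpha=0$. The form $\sigma^*\alpha$ lies in $W$, so it is a
non-zero meromorphic multiple of $\alpha$, again by Lemma~\ref{lem:count}. Hence
$d(\sigma^*h)\wedge\alpha=0$. By the Leibniz rule, every coefficient $c$ of the
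polynomial
$$
\prod_{\sigma\in\Deck(p)}(T-\sigma^*h)
$$
satisfies $dc\wedge\alpha=0$. These coefficients are $\Deck(p)$-invariant. They are not
all constant, because $h$ is a root. By Remark~\ref{rem:cover}, we obtain a
non-constant meromorphic function $f$ on $X$ with
\begin{equation}\label{eq:integral}
d(f\circ p)\wedge\alpha=0\quad\text{on }\widetilde U.
\end{equation}
Since $p$ is a surjective local biholomorphism, Lemma~\ref{lem:basepoint} shows that
$f$ has no indeterminacy point in $U$. Remark~\ref{rem:Stein} now gives an admissible
map $F:U\to C$ with $f=\rho\circ F$.

Let $\Phi$ be a generic fiber of $F$ over a point which is neither a pole nor a
critical point of $\rho$. At each point of $\Phi$, the covector $df$ is non-zero and
its kernel is the tangent space of $\Phi$. So $\alpha$ restricts to zero on
$p^{-1}(\Phi)$, by \eqref{eq:integral}. By Lemma~\ref{lem:exact}, an element of
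$\ker F_*\cap\psi^{-1}(N)$ is represented by a loop in $\Phi$. This loop lifts to a
loop in $p^{-1}(\Phi)$, along which $\alpha$ has period zero. In view of
\eqref{eq:periods},
$$
\psi(\ker F_*)\cap N\subseteq\ker\lambda_\alpha.
$$
By Theorem~\ref{thm:Deligne}\eqref{item:inj}, the homomorphism
$\lambda_\alpha:N\to\CC$ is non-zero, so its image is infinite. Thus
$\psi(\ker F_*)\cap N$ has infinite index in $N$, and the claim follows.
\end{proof}

Uniqueness is independent of the construction above.

\begin{prop}\label{prop:unique}
For $i=1,2$, let $F_i:U\to C_i$ be admissible, with $\chi^{\orb}(C_i)<0$ and
$\ker (F_i)_*=K$. Then $F_2=H\circ F_1$ for an algebraic isomorphism $H:C_1\to C_2$.
\end{prop}

\begin{proof}
Let $q:U_K\to U$ be the cover with fundamental group $K$, and let $\pi:\Delta\to C_2$
be as in Theorem~\ref{thm:unif}. The open set $V=(F_2\circ q)^{-1}(C_2^\circ)$ is the
complement of a proper analytic subset of $U_K$. Its loops are sent by $F_2\circ q$ to
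loops which are trivial in $\pi_1^{\orb}(C_2)$. So $F_2\circ q=\pi\circ\phi$ on $V$,
for a holomorphic $\phi:V\to\Delta$. By Riemann's extension theorem and the maximum
principle, $\phi$ extends to a holomorphic map $U_K\to\Delta$, and the equality holds
on all of $U_K$.

Let $\Phi$ be any generic fiber of $F_1$. The image of $\pi_1(\Phi)$ in $\pi_1(U)$ is
$K$, so the inclusion of $\Phi$ lifts to $s:\Phi\to U_K$. The bounded holomorphic
function $\phi\circ s$ extends to the compact connected manifold $\overline\Phi$, and
is therefore constant. So $F_2$ is constant on $\Phi$. Since $F_1$ is a surjective
submersion over $C_1^\circ$, we have $F_2=H\circ F_1$ over $C_1^\circ$ for a
holomorphic map $H:C_1^\circ\to C_2$.

Let $P\in C_1\setminus C_1^\circ$, and pick $x\in F_1^{-1}(P)$. As $F_1$ is an open
map, $H(Q)\to F_2(x)$ when $Q\to P$. So $H$ extends holomorphically to $C_1$, and
$F_2=H\circ F_1$ on $U$. By symmetry, $F_1=H'\circ F_2$ with $H'$ holomorphic, and
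$H'=H^{-1}$ because both $F_i$ are onto. Finally, a biholomorphism between curves
matches their punctures. It thus extends to the completions, and is algebraic.
\end{proof}

We now deduce Theorem~\ref{thm:intro}, with all the conclusions given in
\cite[\S3]{CE}.

\begin{thm}\label{thm:main}
Let $U$ be a Zariski open subset of a compact K\"ahler manifold. Assume that
$\chi_{g,(r,\bar m)}<0$, and let $\psi:\pi_1(U)\to G=\GG_{g,(r,\bar m)}$ be an
epimorphism whose kernel $K$ is finitely generated. Then there is an admissible map
$F:U\to C$, onto a curve of some genus $g'$ with $r'$ punctures, with the following
properties.
\begin{enumerate}
\item\label{item:mult} The maximal orbifold structure of $F$ has type
$(g',r',\bar m)$.
\item\label{item:psi} $\psi=\theta\circ F_*$ for an isomorphism
$\theta:\pi_1^{\orb}(C)\to G$.
\item\label{item:proj} $C$ is projective exactly when $r=0$.
\item\label{item:genus} $2g'+r'=2g+r$. In particular, $g'=g$ when $r=0$.
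\end{enumerate}
Any two admissible maps satisfying \eqref{item:psi} differ by an algebraic isomorphism
of their targets.
\end{thm}

\begin{proof}
Let $F$ be given by Proposition~\ref{prop:exist}. The subgroup $\psi(\ker F_*)$ of $G$
is normal and of infinite index, and it is finitely generated by
Lemma~\ref{lem:exact}. By Lemma~\ref{lem:NINF} it is trivial. Hence
$\psi=\theta\circ F_*$ for an epimorphism $\theta:\pi_1^{\orb}(C)\to G$.

Since $G$ is not virtually abelian, neither is $\pi_1^{\orb}(C)$, and so
$\chi^{\orb}(C)<0$ by Theorem~\ref{thm:unif}. The normal subgroup
$\ker\theta=F_*(K)$ is finitely generated, and it has infinite index because $G$ is
infinite. Lemma~\ref{lem:NINF}, applied this time to $\pi_1^{\orb}(C)$, shows that it
is trivial. This proves \eqref{item:psi}. Parts \eqref{item:mult}, \eqref{item:proj}
and \eqref{item:genus} follow from Lemma~\ref{lem:groups}\eqref{item:type}.

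Any admissible map satisfying \eqref{item:psi} has $\ker F_*=K$ and, as above,
$\chi^{\orb}(C)<0$. The last assertion is therefore Proposition~\ref{prop:unique}.
\end{proof}

\begin{rem}
The theorem fails for every curve orbifold group with $\chi_{g,(r,\bar m)}\geq0$
\cite[\S4]{CE}. For these groups $b_1(N)\leq2$, so the count in Lemma~\ref{lem:count}
is not available. Two of the examples given there show how each half of the lemma can
fail. If $U$ is an elliptic curve and $G=\ZZ$, then $W=0$ for every $N$. If
$U=(\CC^*)^2$ and $\psi$ is the identity of $\ZZ^2$, then $W$ is spanned by the two
forms $dz_1/z_1$ and $dz_2/z_2$, whose wedge product is not zero.
\end{rem}

\end{document}
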